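\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\G{\mathcal G}
\def\LL{\mathcal L}
\def\HS{\mathfrak S_2}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf On the completeness and the basis property of the Fox--Li modes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Fox--Li integral operator, whose eigenfunctions are the transverse modes of a laser resonator with mirrors of finite size. For every Fresnel number and every mirror curvature we prove that its root functions are complete and can be chosen to form a Riesz basis. We also find the asymptotics of the eigenvalues and the limit of the norms of the spectral projections. The basis is produced by a forward-backward evolution equation, which turns out to be well-posed. The method covers strip, rectangular and circular mirrors, as well as resonators with several apertures.
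\end{abstract}

\section{Introduction}

Light in a laser cavity travels back and forth between mirrors of finite size, and on every transit a part of it misses the next mirror. The transverse profiles that are reproduced after a transit, up to a constant factor, are called the modes of the cavity. Losses, beam quality and quantum noise are usually computed by expanding the field in these modes; see \cite{Siegman}.

In the paraxial approximation, a transit between two identical spherical mirrors is described by a multiple of the operator of Fox and Li \cite{FoxLi},
\begin{equation}\label{T}
(Tu)(x)=\int_B e^{i\omega(g|x|^2-2x\cdot y+g|y|^2)}u(y)\,dy,\qquad u\in L^2(B).
\end{equation}
Here $B$ is the unit ball of $\R^d$, with $d=1$ for strip mirrors and $d=2$ for circular ones. The number $\omega>0$ is $\pi$ times the Fresnel number, and $g\in\R$ describes the curvature. The best known case is that of plane strips, $d=g=1$, where the kernel is $e^{i\omega(x-y)^2}$ on $(-1,1)$. The operator $T$ is compact and has a symmetric kernel, but it is not normal for $g\ne0$. Whether its modes are complete, and whether mode expansions converge, has been asked since the model was introduced.

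We answer both questions in the affirmative. For all $d$, $\omega$ and $g$, the space $L^2(B)$ has a Riesz basis of root functions of $T$, and all but finitely many of them are eigenfunctions (Theorem \ref{t riesz}). For all $\omega$ outside a countable set, the eigenfunctions alone suffice (Theorem \ref{t generic}). For strip mirrors, the eigenvalues $\lambda_N$ and the spectral projections $\Pi_N$ satisfy
\begin{equation}\label{strip}
\lambda_N=\pi e^{i\omega g}\,\frac{(-i\omega/2)^N}{N!}\,(1+o(1)),\qquad
\|\Pi_N\|\to I_0(\omega g)\qquad(N\to\infty),
\end{equation}
where $I_0$ is the modified Bessel function (Corollary \ref{c strip}). Thus the basis exists for every Fresnel number, but its condition number grows at least exponentially with $\omega|g|$.

The confocal case $g=0$ is classical. There $T$ is normal, and Slepian and Pollak \cite{SP} and Slepian \cite{Slepian} diagonalized it by prolate spheroidal functions. For $g\ne0$ even the existence of one nonzero eigenvalue needs an argument. It was proved by Newman and Morgan \cite{NM}; see also Cochran \cite{Cochran}, Hochstadt \cite{Hochstadt}, and Cochran and Hinds \cite{CH}. Most later work concerns the limit $\omega\to\infty$. Vainshtein \cite{Vainshtein} derived formal asymptotics of the leading eigenvalues, Landau \cite{Landau} studied approximate eigenvalues, and B\"ottcher, Brunner, Iserles and N{\o}rsett \cite{BBIN} described the singular values. The strong non-normality seen in computations is discussed in \cite{TE}. Completeness has been debated in the optics literature (see e.g. \cite{Oughstun,Siegman,KSS}), but we know of no mathematical proof of it for plane mirrors. Lidskii's theorem does not apply, since by \eqref{strip} the origin is an interior point of the numerical range. For Gaussian apertures without an edge, mode expansions can diverge \cite{KSS,Davies}.

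Our argument has features in common with the paper of Chugunova, Karabash and Pyatkov \cite{CKP} on the operator $\varepsilon\partial_\theta(\sin\theta\,\partial_\theta)+\partial_\theta$. Building on \cite{D07,Weir}, they write it as a tridiagonal matrix, separate the two Hardy classes of Fourier modes, and relate it to a self-adjoint Sturm--Liouville operator. They then decide the Riesz basis property by looking at a Cauchy problem. Their forward-backward heat equation is ill-posed, so there is no Riesz basis.

In our setting a similar link between bases and evolution problems appears, in the positive direction. The phase of the mirror is a tridiagonal matrix, and we split it into the parts that raise and lower the mode number. Up to square-summable errors, the modes of $T$ are then obtained from orthogonal polynomials by solving
\begin{equation}\label{FB}
\dot v_n=\frac{i\omega g}{2}\,(a_{n-1}v_{n-1}-a_nv_{n+1}),\qquad 0\le t\le1 .
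\end{equation}
Here $a_n\to1/2$, so for large $n$ the right-hand side acts on $\sum v_ne^{in\theta}$ as multiplication by $-\frac{\omega g}{2}\sin\theta$. It damps on one half of the circle and amplifies on the other, as in \cite{CKP}. The difference is that the matrix entries in \cite{CKP} grow like $n^2$, whereas the edge of the mirror keeps $a_n$ bounded. Hence \eqref{FB} is well-posed, and $I_0(\omega g)$ is its mean square amplification.

No theorem of \cite{CKP} enters the proofs. The splitting is an approximate form of the Wiener--Hopf factorization used for orthogonal polynomials with complex weights and for finite sections \cite{Baxter,GF}. We also use the triangular factorization of Gohberg and Krein \cite{GK2}, and a perturbation lemma in the spirit of the theorems of Keldysh and Bari \cite{GK1}. We prove the versions that we need.

The argument applies to the more general operators
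\begin{equation}\label{R}
R=F_{c_1}w_1F_{c_2}w_2\cdots F_{c_r}w_r,\qquad (F_cu)(x)=\int_Be^{-ic\,x\cdot y}u(y)\,dy .
\end{equation}
Here $r\ge1$, $c_j\in\R\setminus\{0\}$, and $w_j$ stands for multiplication by $w_j(|x|^2)$, where $w_j\in C^4[0,1]$ is a complex function without zeros. These operators describe round trips in resonators with unequal, aspheric or graded mirrors and several apertures. The operator $T$ equals $w^{1/2}F_{2\omega}w^{1/2}$ with $w(s)=e^{2i\omega gs}$, so it is similar to an operator \eqref{R} with $r=1$.

\textbf{Notations:} The letter $C$ denotes constants that may depend on $d$, $c_j$, $w_j$, but never on the indices $n$ and $\nu$ introduced below. We write $\HS$ for the Hilbert--Schmidt class and $\|\cdot\|_2$ for its norm. A root function of $R$ is a nonzero solution of $(R-\lambda)^ku=0$ for some $\lambda$ and $k$. A Riesz basis is the image of an orthonormal basis under a bounded operator with a bounded inverse.

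\section{Analysis of the confocal resonator.}\label{s conf}

In this section we separate the angular variables and collect the properties of $F_c$. The estimates have to be uniform in the angular momentum.

Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$, and put
\[
\nu=\ell+\frac d2-1,\qquad H_\nu=L^2((0,1);s^\nu ds).
\]
The space $L^2(B)$ is an orthogonal sum of subspaces $\{f(|x|^2)Y(x):f\in H_\nu\}$, in which each $\ell$ occurs finitely many times. For $d=1$ only $\ell=0,1$ occur. The map $f\mapsto fY$ is a multiple of an isometry. Bochner's formula \cite[Ch.~IV, \S3]{SW} gives
\begin{equation}\label{bochner}
F_c(fY)=\pi^{d/2}(-ic/2)^\ell\,(Sf)\,Y,
\end{equation}
where $q=c^2/4$ and
\[
(Sf)(s)=\int_0^1E(st)f(t)\,t^\nu dt,\qquad E(z)=\sum_{k\ge0}\frac{(-qz)^k}{k!\,\Gamma(k+\nu+1)} .
\]
So on each subspace $R$ acts as a nonzero multiple of
\[
R_\nu=S_1w_1\cdots S_rw_r,
\]
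where $S_j$ corresponds to $c_j$. From now on $\nu$ runs through the values just described. We put
\begin{equation}\label{eta}
m_n=n+\nu+1\ge\frac12,\qquad \eta=(\nu+1)^{-1/2},\qquad\text{so that}\qquad\sum_{n\ge0}m_n^{-2}\le3\eta^2 .
\end{equation}
Only finitely many pairs $(n,\nu)$ have $m_n$ below any given bound.

All matrices are taken in the orthonormal basis of Jacobi polynomials
\[
p_n(s)=\sqrt{2n+\nu+1}\;P_n^{(0,\nu)}(2s-1),\qquad n\ge0 .
\]
We use the following standard facts \cite[Ch.~IV]{Szego}. One has $p_n(1)^2=2n+\nu+1$, and the leading coefficient of $p_n$ is
\[
\kappa_n=\sqrt{2n+\nu+1}\;\frac{\Gamma(2n+\nu+1)}{n!\,\Gamma(n+\nu+1)} .
\]
The operator $J$ of multiplication by $2s-1$ is tridiagonal, $Jp_n=a_np_{n+1}+b_np_n+a_{n-1}p_{n-1}$. With $y=2n+\nu+2$, its entries are
\[
a_n=\frac12\Big(1-\frac{\nu^2}{y^2}\Big)\Big(1-\frac1{y^2}\Big)^{-1/2},\qquad b_n=\frac{\nu^2}{y(y-2)},\qquad a_{-1}=0,\quad b_0=\frac{\nu}{\nu+2}.
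\]
These formulas show that, with an absolute constant $C$,
\begin{equation}\label{slow}
|a_n-a_{n-1}|+|b_{n+1}-b_n|\le C/m_n\qquad(n\ge0).
\end{equation}
For fixed $\nu$ we have $a_n\to1/2$ and $b_n\to0$. Finally, we set
\begin{equation}\label{sigma0}
\sigma_n^0=\frac{(-q)^n}{n!\,\Gamma(n+\nu+1)\,\kappa_n^2}=\frac{(-q)^n\,n!\,\Gamma(n+\nu+1)}{\Gamma(2n+\nu+1)\,\Gamma(2n+\nu+2)} .
\end{equation}

\begin{proposition}\label{p prolate}
The operator $S$ has an orthonormal basis of real eigenfunctions, $S\psi_n=\sigma_n\psi_n$ with $\sigma_n\ne0$. They depend real-analytically on $q>0$ and have the following properties.
\begin{description}
\item[(i)] $\|\psi_n-p_n\|\le4q/m_n$.
\item[(ii)] If $m_n\ge2q$, then $\sigma_n/\sigma_n^0>0$ and $|\log(\sigma_n/\sigma_n^0)|\le C_0\,q(1+q)/m_n$, where $C_0$ is an absolute constant.
\end{description}
\end{proposition}

\begin{proof}
We use Slepian's commuting differential operator \cite{Slepian}. Let $\LL_0$ be the self-adjoint operator with $\LL_0p_n=\chi_n^0p_n$, where $\chi_n^0=n(n+\nu+1)$. Integration by parts shows that its domain contains $C^2[0,1]$, and that on this space
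\[
\LL_0f=-s^{-\nu}\big(s^{\nu+1}(1-s)f'\big)' .
\]
Put $\LL=\LL_0+qs$. Since $zE''+(\nu+1)E'+qE=0$, applying $\LL$ in the variable $s$ gives
\[
\LL E(st)=q(s+t)E(z)+z^2E''(z)+(\nu+2)zE'(z),\qquad z=st .
\]
This is symmetric in $s$ and $t$. Hence $\LL S=S\LL$ on polynomials, which form a core of $\LL$.

The operator $\LL$ has compact resolvent. Its matrix is tridiagonal with nonzero off-diagonal entries, so its eigenvalues $\chi_0<\chi_1<\dots$ are simple. Its real normalized eigenfunctions $\psi_n$ are therefore eigenfunctions of $S$. We choose them analytic in $q\ge0$, with $\psi_n=p_n$ at $q=0$. If $Sf=0$, then all moments of $f$ vanish and $f=0$. Thus $\sigma_n\ne0$, and $\psi_n=\sigma_n^{-1}S\psi_n$ is an entire function of $s$.

By the min-max principle, $0\le\chi_n-\chi_n^0\le q$. Let $m=m_n\ge2q$. Since $|\chi_k^0-\chi_n^0|=|k-n|(k+m)$, we have
\begin{equation}\label{gap}
|\chi_n-\chi_k^0|\ge\tfrac12|k-n|(k+m)\qquad(k\ne n).
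\end{equation}
The coefficients $\alpha_k=(\psi_n,p_k)$ satisfy
\begin{equation}\label{alpha}
(\chi_n-\chi_k^0)\,\alpha_k=q\,(s\psi_n,p_k).
\end{equation}
Therefore $1-\alpha_n^2\le4q^2/m^2$, and $\alpha_n\ge0$ by continuity in $q$. It follows that $\|\psi_n-p_n\|^2=2(1-\alpha_n)\le8q^2/m^2$. For $m<2q$, statement (i) is trivial. Statement (ii) is proved in Appendix \ref{a A}.
\end{proof}

\begin{corollary}\label{c prolate}
We have $S=WDW^{-1}$, where $D=\diag(\sigma_n)$, the operator $W$ is unitary, and
\[
\|W-I\|_2\le7q\eta,\qquad|\sigma_{n+1}/\sigma_n|\le Cq\,m_n^{-2}.
\]
The constant $C$ is uniform for $q$ in any interval $(0,q_0]$.
\end{corollary}

\begin{proof}
Put $Wp_n=\psi_n$ and use (i) and \eqref{eta}. By \eqref{sigma0}, $|\sigma_{n+1}^0/\sigma_n^0|\le q\,m_n^{-2}$, so (ii) gives the second bound when $m_n\ge2q_0$. For each of the finitely many other pairs $(n,\nu)$, the function $\sigma_{n+1}/(q\sigma_n)$ is continuous on $(0,q_0]$ and has a finite limit at $0$ by (ii).
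\end{proof}

\section{The well-posedness of the forward-backward Cauchy problem.}\label{s cauchy}

We now turn to the mirror. Let $w\in C^4[0,1]$ have no zeros, let $\phi$ be a continuous logarithm of $w$, and let $\Phi$ be the operator of multiplication by $\phi$ in $H_\nu$. We write
\[
\phi\big(\cos^2\tfrac\theta2\big)=\sum_{k\ge0}\phi_k\cos k\theta .
\]
Then $\sum k^8|\phi_k|^2<\infty$, and hence $\sum k^3|\phi_k|<\infty$. Moreover $\Phi=\sum\phi_k\tau_k(J)$, where $\tau_k$ are the Chebyshev polynomials.

For a matrix $X$, denote by $X_+$, $X_0$, $X_-$ its parts that raise, preserve and lower the index $n$. So $X_+$ is strictly lower triangular and $X_-$ is strictly upper triangular. In the limit $n\to\infty$, the parts $\Phi_\pm$ become the two Hardy components of the function $\phi(\cos^2\frac\theta2)$. Consider the Cauchy problem
\begin{equation}\label{cauchy}
v_t=\Xi v,\qquad v|_{t=0}=v^0,\qquad \Xi=\tfrac12(\Phi_+-\Phi_-).
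\end{equation}
For the operator \eqref{T} we have $\phi_0=\phi_1=i\omega g$ and $\phi_k=0$ for $k\ge2$, and \eqref{cauchy} is the equation \eqref{FB}. In that case $\Xi$ is self-adjoint, and the substitution $v_n\to(-1)^nv_n$ reverses time.

\begin{definition}
We denote by $\G$ the set of families $A=(A_\nu)$ of invertible operators in $H_\nu$ such that $\|A_\nu-I\|_2\le C\eta$ for some $C$.
\end{definition}

All but finitely many members of such a family satisfy $\|A_\nu-I\|\le1/2$, so the inverses are uniformly bounded. Hence $\G$ is a group, and
\begin{equation}\label{normal}
Y\G=\G Y\qquad\text{whenever $Y$ and $Y^{-1}$ are bounded uniformly in $\nu$.}
\end{equation}

\begin{lemma}\label{l split}
The operators $\Phi_+$, $\Phi_0$, $\Phi_-$ are bounded uniformly in $\nu$. The commutator of any two of them has Hilbert--Schmidt norm at most $C\eta$.
\end{lemma}

\begin{proof}
Let $U_\theta p_n=e^{in\theta}p_n$. The diagonals of a matrix $X$ are the Fourier coefficients of the function $\theta\mapsto U_\theta XU_\theta^{-1}$, so their norms do not exceed $\|X\|$. The matrix $\tau_k(J)$ has norm at most $1$ and at most $2k+1$ nonzero diagonals. This proves the first statement.

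Next,
\[
[J_-,J_+]p_n=(a_n^2-a_{n-1}^2)p_n,\qquad[J_0,J_+]p_n=a_n(b_{n+1}-b_n)p_{n+1}.
\]
By \eqref{slow} and \eqref{eta}, the operators $J(\theta)=U_\theta JU_\theta^{-1}=e^{i\theta}J_++J_0+e^{-i\theta}J_-$ satisfy $\|[J(\theta),J(\theta')]\|_2\le C\eta$.

If $A$ is a self-adjoint contraction and $Y$ is bounded, then
\[
\|[\tau_k(A),Y]\|_2\le k^2\|[A,Y]\|_2 .
\]
Indeed, the left and right multiplications by $A$ are commuting self-adjoint contractions on $\HS$, and the polynomial $(\tau_k(x)-\tau_k(x'))/(x-x')$ is bounded by $k^2$ on $[-1,1]^2$. Applying this twice, we get
\[
\|[\tau_k(J(\theta)),\tau_{k'}(J(\theta'))]\|_2\le Ck^2k'^2\eta .
\]
Taking Fourier coefficients in $\theta$ and $\theta'$, we obtain the same bound for the commutator of any diagonal of $\tau_k(J)$ with any diagonal of $\tau_{k'}(J)$. Summation gives the bound $C\eta\,(\sum k^3|\phi_k|)^2$.
\end{proof}

\begin{theorem}[well-posedness]\label{t cauchy}
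Problem \eqref{cauchy} is well-posed in both time directions, uniformly in $\nu$: one has $\|e^{t\Xi}\|\le e^{C|t|}$. Moreover,
\begin{equation}\label{factor}
w\in e^{\Phi_+}e^{\Phi_0}\,\G\,e^{\Phi_-},\qquad e^{\Phi/2}e^{-\Phi_-}\in e^{\Xi}\,\G\,e^{\Phi_0/2}.
\end{equation}
For fixed $\nu$ and $n\to\infty$,
\begin{equation}\label{ampl}
(\Phi_0p_n,p_n)\to\phi_0,\qquad
\|e^{\Xi}p_n\|^2\to\mathcal A(w):=\frac1{2\pi}\int_{-\pi}^{\pi}\exp\Big(-\sum_{k\ge1}\operatorname{Im}\phi_k\,\sin k\theta\Big)d\theta .
\end{equation}
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{l split}. Let $X$ and $Y$ be linear combinations of $\Phi_+,\Phi_0,\Phi_-$. Then
\[
\frac d{dt}\Big(e^{-t(X+Y)}e^{tX}e^{tY}\Big)=e^{-t(X+Y)}\int_0^te^{t'X}[X,Y]e^{(t-t')X}dt'\;e^{tY}.
\]
For $0\le t\le1$ this has Hilbert--Schmidt norm at most $C\eta$. Thus $e^Xe^Y\in e^{X+Y}\G$. Together with \eqref{normal} this gives \eqref{factor}, because $w=e^{\Phi_++\Phi_0+\Phi_-}$ and $\Phi/2-\Phi_-=\Xi+\Phi_0/2$.

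To prove \eqref{ampl}, extend all matrices by zero to $\ell^2(\mathbb Z)$ and translate the indices by $-n$. Identify the $k$-th coordinate vector with $e^{ik\theta}$. Since $a_n\to1/2$ and $b_n\to0$, the translates of $J$ converge strongly to multiplication by $\cos\theta$. So for $k\ge1$ the translates of $\tau_k(J)_\pm$ and $\tau_k(J)_0$ converge strongly to $\frac12e^{\pm ik\theta}$ and to $0$. The series for $\Phi_\pm$ and $\Phi_0$ converge in norm. Hence the translates of $\Phi_0$ converge strongly to $\phi_0$, and those of $\Xi$ to $\frac i2\sum\phi_k\sin k\theta$. Strong convergence of a bounded sequence passes to the exponentials, and \eqref{ampl} follows.
\end{proof}

\section{The completeness property for the operator $R$}\label{s compl}

In this section we show that $R_\nu$ is similar to a weak perturbation of a diagonal operator. The point is that a rapidly decreasing diagonal matrix absorbs the triangular factors in \eqref{factor}.

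\begin{definition}
A family of diagonal operators $\Delta=\diag(\delta_n)$ in $H_\nu$ is called steep if $\delta_n\ne0$ and $|\delta_{n+1}/\delta_n|\le C/m_n$ for all $n$ and $\nu$.
\end{definition}

By Corollary \ref{c prolate} and Lemma \ref{l split}, the families $D$ and $De^{\Phi_0}$ are steep. Products of steep families are steep.

\begin{lemma}\label{l steep}
Let $\Delta$ and $\Delta'$ be steep.
\begin{description}
\item[(i)] Let $Y$ and $Y^{-1}$ be uniformly bounded, and let $Y_0\in\G$. If $Y$ and $Y^{-1}$ are lower triangular, then $\Delta Y\in\G\Delta$. If they are upper triangular, then $Y\Delta\in\Delta\G$.
\item[(ii)] $\Delta\,\G\,\Delta'\subset\G\,\Delta\Delta'\,\G$.
\end{description}
\end{lemma}

\begin{proof}
(i) The ratios $|\delta_{n+1}/\delta_n|$ are uniformly bounded, and the number of those exceeding $1/2$ is bounded uniformly in $\nu$. Hence $|\delta_j/\delta_k|\le Cm_k^{-1}2^{k-j}$ for $j>k$, and
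\begin{equation}\label{ratios}
\sum_{j>k}|\delta_j/\delta_k|^2\le C\eta^2 .
\end{equation}
In the lower triangular case, let $A$ be the matrix with entries $\delta_jY_{jk}/\delta_k$. Then $\Delta Y=A\Delta$, and $\|A-Y_0\|_2\le C\eta$ by \eqref{ratios}. The same construction applied to $Y^{-1}$ gives a bounded inverse of $A$. So $A\in\G$. The other case follows by transposition.

(ii) Let $I+K\in\G$, and assume first that $\|K\|_2\le1/4$ for all $\nu$. Let $\mathcal P$ be the orthogonal projection of $\HS$ onto the upper triangular matrices, diagonal included. The equation $V=-\mathcal P(K+KV)$ has a solution with $\|V\|_2\le\frac43\|K\|_2$, by the contraction principle. Then
\[
(I+K)(I+V)=I+X,\qquad X=(I-\mathcal P)(K+KV),\qquad\|X\|_2\le\tfrac43\|K\|_2 .
\]
Thus $I+K=(I+X)(I+V)^{-1}$. The first factor is lower triangular and the second is upper triangular. By the Neumann series both satisfy the assumptions of (i), and the claim follows.

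In general $\|K\|_2>1/4$ for finitely many $\nu$ only. For each of them, let $P$ project onto $p_0,\dots,p_N$ with $N$ large. Then $I+PKP$ is invertible and $I+K=(I+PKP)(I+K')$ with $\|K'\|_2\le1/4$. Also $\Delta(I+PKP)=A\Delta$, where $A$ is invertible and $A-I$ has finite rank. This reduces the claim to the previous case.
\end{proof}

Let $D_j$ and $\Phi^{(j)}$ be the operators associated with $c_j$ and $w_j$.

\begin{proposition}\label{p reduce}
There are families $A\in\G$ and $I+K\in\G$ such that
\begin{equation}\label{reduce}
R_\nu=e^{-\Phi_-^{(r)}}A\;\Delta(I+K)\;A^{-1}e^{\Phi_-^{(r)}},\qquad\Delta=\prod_{j=1}^rD_j\,e^{\Phi_0^{(j)}} .
\end{equation}
\end{proposition}

\begin{proof}
Put $\Phi^{(0)}=\Phi^{(r)}$. By Corollary \ref{c prolate} and \eqref{factor}, the operator $e^{\Phi_-^{(r)}}R_\nu e^{-\Phi_-^{(r)}}$ is a product of $r$ factors, of which the $j$-th belongs to
\[
e^{\Phi_-^{(j-1)}}\,\G D_j\G\,e^{\Phi_+^{(j)}}e^{\Phi_0^{(j)}}\G .
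\]
The operators $e^{\Phi_\pm}$ and their inverses are triangular with unit diagonal. By \eqref{normal} and Lemma \ref{l steep}(i),
\[
e^{\Phi_-^{(j-1)}}\G D_j\G\subset\G D_j\G,\qquad\G D_j\G\,e^{\Phi_+^{(j)}}\subset\G D_j\G .
\]
So the $j$-th factor lies in $\G D_je^{\Phi_0^{(j)}}\G$. By Lemma \ref{l steep}(ii), the product equals $A\Delta A'$ with $A,A'\in\G$. Take $I+K=A'A$.
\end{proof}

\begin{lemma}\label{l pert}
Let $Z=\Delta(I+K)$ act in a Hilbert space $H$ with an orthonormal basis $\{p_n\}_{n\ge0}$. Assume that $\Delta=\diag(\delta_n)$, $\delta_n\ne0$, $\delta_{n+1}/\delta_n\to0$, $K\in\HS$, and that $I+K$ is invertible.
\begin{description}
\item[(i)] For some $N$ and all $n\ge N$, the operator $Z$ has algebraically simple eigenvalues $\lambda_n=\delta_n(1+o(1))$ with eigenvectors $p_n+y_n$, where $\sum\|y_n\|^2<\infty$. These eigenvectors, together with $N$ further root vectors, form a Riesz basis.
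\item[(ii)] If $|\delta_{n+1}/\delta_n|\le1/4$ for all $n$ and $\|K\|_2\le1/10$, then one can take $N=0$, and $\sum\|y_n\|^2\le1/16$.
\end{description}
\end{lemma}

\begin{proof}
(i) Let $n$ be so large that $|\delta_k|\ge4|\delta_n|$ for $k<n$ and $|\delta_k|\le|\delta_n|/4$ for $k>n$. For $\lambda$ in the disc $|\lambda/\delta_n-1|\le1/2$, let $G_n(\lambda)$ be the diagonal operator with entries $\delta_k/(\lambda-\delta_k)$ for $k\ne n$ and $0$ for $k=n$. Then $\|G_n(\lambda)\|\le2$, and each fixed entry tends to $-1$ as $n\to\infty$, uniformly in $\lambda$. Since $K$ is compact, $I-G_n(\lambda)K\to I+K$ in norm. So for large $n$ we have $\|(I-G_n(\lambda)K)^{-1}\|\le M$, with $M$ independent of $n$ and $\lambda$. Put
\[
y(\lambda)=(I-G_n(\lambda)K)^{-1}G_n(\lambda)Kp_n,\qquad x(\lambda)=p_n+y(\lambda).
\]
Then $y=G_nKx$, so $y\perp p_n$, and $\|y\|\le2M\|Kp_n\|$. All coordinates of $Zx-\lambda x$ vanish except possibly the $n$-th. That one vanishes if
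\[
\lambda=\delta_n\big(1+(Kx(\lambda),p_n)\big).
\]
Now $|(Kx,p_n)|\le\|K^*p_n\|(1+\|y\|)\to0$. For large $n$ the right-hand side is therefore a continuous map of the disc into itself, and it has a fixed point $\lambda_n=\delta_n(1+o(1))$. The vectors $y_n=y(\lambda_n)$ are square summable because $K\in\HS$. The discs are disjoint, so the $\lambda_n$ are distinct.

Choose $N$ with $\sum_{n\ge N}\|y_n\|^2\le1/4$. Define $Xp_n=y_n$ for $n\ge N$ and $Xp_n=0$ for $n<N$. Then $I+X$ is invertible. Hence $\{p_n+y_n\}_{n\ge N}$ is a Riesz basis of an invariant subspace $\mathcal M_N$ of codimension $N$. Since $Z$ has dense range, it induces a surjective, hence invertible, operator on the finite-dimensional space $H/\mathcal M_N$.

Increasing $N$ only adds some of the $\lambda_n$ to the spectrum of this induced operator. So we may assume that this spectrum is disjoint from $\{0\}\cup\{\lambda_n\}_{n\ge N}$, which is the spectrum of $Z|_{\mathcal M_N}$. The range of the corresponding Riesz projection of $Z$ is then an $N$-dimensional invariant complement of $\mathcal M_N$. It has a basis of root vectors.

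(ii) Here the construction works for every $n\ge0$, with $\|G_nK\|\le1/5$ and $M=5/4$. We get $\|y_n\|\le\frac52\|Kp_n\|$ and $|(Kx,p_n)|\le1/8$.
\end{proof}

\begin{theorem}\label{t compl}
Every operator \eqref{R}, and in particular the Fox--Li operator \eqref{T}, has infinitely many nonzero eigenvalues. Its root functions are complete in $L^2(B)$.
\end{theorem}

\begin{proof}
By Proposition \ref{p reduce} and Lemma \ref{l pert}(i), this holds for each $R_\nu$. The operator $R$ is an orthogonal sum of nonzero multiples of these operators.
\end{proof}

\section{Asymptotics of the eigenvalues and the Riesz basis property}

We first assemble the bases in the spaces $H_\nu$ into one basis. This is where the uniformity in $\nu$ is used.

\begin{theorem}\label{t riesz}
For every operator \eqref{R}, and in particular for \eqref{T}, the space $L^2(B)$ has a Riesz basis consisting of root functions. All but finitely many of its elements are eigenfunctions.
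\end{theorem}

\begin{proof}
In \eqref{reduce} we have $\|K\|_2\le C\eta$ and $|\delta_{n+1}/\delta_n|\le C\eta^2$. So Lemma \ref{l pert}(ii) applies to all but finitely many $\nu$. For these $\nu$, the vectors
\[
e^{-\Phi_-^{(r)}}A(I+X)p_n,\qquad n\ge0,
\]
are eigenvectors of $R_\nu$, and $\|X\|\le1/4$. The operators $e^{-\Phi_-^{(r)}}A(I+X)$ and their inverses are bounded uniformly in $\nu$. Each of the remaining values of $\nu$ occurs finitely many times in $L^2(B)$ and is covered by Lemma \ref{l pert}(i). The union of all these bases is therefore a Riesz basis.
\end{proof}

Next we fix the angular momentum and describe the high modes. Put
\[
\mu_{\ell,n}(c)=\pi^{d/2}\Big(\frac{-ic}2\Big)^{\ell+2n}\frac{n!\,\Gamma(n+\nu+1)}{\Gamma(2n+\nu+1)\,\Gamma(2n+\nu+2)} .
\]

\begin{theorem}\label{t asym}
Fix a homogeneous harmonic polynomial $Y$ of degree $\ell$.
\begin{description}
\item[(i)] The eigenvalues of $R$ on the subspace $\{fY:f\in H_\nu\}$, counted with algebraic multiplicity, can be numbered by $n\ge0$ so that
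\[
\lambda_{\ell,n}=(1+o(1))\prod_{j=1}^r\mu_{\ell,n}(c_j)\exp\Big(\frac1\pi\int_0^\pi\log w_j\big(\cos^2\tfrac\theta2\big)d\theta\Big),\qquad n\to\infty .
\]
\item[(ii)] On this subspace, the operator $e^{\Phi/2}F_ce^{\Phi/2}$ has for large $n$ the eigenfunctions $u_nY$, where
\[
u_n=e^{\Xi}p_n+\rho_n,\qquad\sum\|\rho_n\|^2<\infty .
\]
The norms of the corresponding spectral projections in this subspace tend to $\mathcal A(w)$.
\end{description}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{l pert}(i), the eigenvalues of $R_\nu$ are $\delta_n(1+o(1))$, where $\delta_n$ are the entries of $\Delta$ in \eqref{reduce}. It remains to use \eqref{bochner}, Proposition \ref{p prolate}(ii), and the first limit in \eqref{ampl}.

(ii) The operator $e^{\Phi/2}Se^{\Phi/2}=e^{\Phi/2}(Sw)e^{-\Phi/2}$ has the eigenvectors $e^{\Phi/2}e^{-\Phi_-}A(p_n+y_n)$. By \eqref{factor}, they equal $e^\Xi e^{\Phi_0/2}p_n$ up to square-summable errors. The diagonal factor $e^{\Phi_0/2}$ only multiplies $p_n$ by a number that stays away from $0$ and $\infty$. This gives the formula for $u_n$.

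The kernel of the operator is symmetric, so $\overline{u_n}$ is an eigenvector of its adjoint. The eigenvalue is algebraically simple. Hence the spectral projection is $(\cdot,\overline{u_n})u_n/(u_n,\overline{u_n})$, and its norm is $\|u_n\|^2/|(u_n,\overline{u_n})|$. The matrix of $\Phi$ is symmetric, so that of $\Xi$ is antisymmetric, and $(e^\Xi p_n,\overline{e^\Xi p_n})=1$. Thus the denominator tends to $1$. The numerator tends to $\mathcal A(w)$ by \eqref{ampl}.
\end{proof}

\begin{corollary}\label{c strip}
Let $d=1$, and let $\lambda_0,\lambda_1,\dots$ be the eigenvalues of \eqref{T}, counted with algebraic multiplicity and ordered by decreasing modulus. Then $\lambda_N$ is simple for large $N$, and \eqref{strip} holds. Every Riesz basis of root functions of $T$ has condition number at least $I_0(\omega g)$.
\end{corollary}

\begin{proof}
Put $N=2n+\ell$ with $\ell\in\{0,1\}$. The duplication formula gives
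\begin{equation}\label{mu1}
\mu_{\ell,n}(c)=\frac{\pi(-ic/4)^N\,N!}{\Gamma(N+\frac12)\,\Gamma(N+\frac32)}=\frac{\pi(-ic/4)^N}{N!}\,(1+o(1)).
\end{equation}
For $T$ we have $c=2\omega$ and $\phi_0=\phi_1=i\omega g$, so
\[
\mathcal A(w)=\frac1{2\pi}\int_{-\pi}^\pi e^{-\omega g\sin\theta}d\theta=I_0(\omega g).
\]
Now Theorem \ref{t asym} gives \eqref{strip}. For large $N$, the operator $\Pi_N$ is a coordinate projection of any Riesz basis of root functions. Its norm therefore does not exceed the condition number of that basis.
\end{proof}

Finally, we show that root functions other than eigenfunctions are exceptional.

\begin{theorem}\label{t generic}
Fix $d$ and $g$. For all $\omega>0$ outside an at most countable set, the operator \eqref{T} has a Riesz basis of eigenfunctions, and so is similar to a normal operator.
\end{theorem}

\begin{proof}
Fix $\nu$. By Theorem \ref{t riesz}, it is enough to show that all eigenvalues of $Sw$ are algebraically simple for all but countably many $\omega$. Here $q=\omega^2$ and $w=e^{2i\omega gs}$, so $Sw$ is an entire function of $\omega$.

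For $r=1$, the operator $I+K$ in \eqref{reduce} is a product of conjugates, by exponentials of $\Phi_\pm$ and $\Phi_0$, of the operators
\[
W^{\pm1},\qquad e^{-\Phi_0}e^{-\Phi_+}we^{-\Phi_-},\qquad De^{\Phi_+}D^{-1},\qquad D^{-1}e^{\Phi_-}D .
\]
These operators are norm continuous in $\omega>0$. For the first and the last two, this follows by dominated convergence from Proposition \ref{p prolate}(i) and Corollary \ref{c prolate}. They all tend to $I$ in the Hilbert--Schmidt norm as $\omega\to0$, by Corollary \ref{c prolate} and because the commutators of $\Phi_\pm,\Phi_0$ are $O(\omega^2)$ in that norm. Also $\sup_n|\delta_{n+1}/\delta_n|\to0$ as $\omega\to0$. By Lemma \ref{l pert}(ii), there is $\omega_0>0$ such that all eigenvalues are simple for $0<\omega\le\omega_0$.

Let $\omega_1>\omega_0$. For $\omega\in[\omega_0,\omega_1]$, $n$ large and $|\lambda|=2|\delta_n(\omega)|$, write
\[
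\lambda-\Delta(I+K)=(\lambda-\Delta)(I-GK),\qquad G=(\lambda-\Delta)^{-1}\Delta .
\]
As in Lemma \ref{l pert}, we have $\|G\|\le2$ and $I-GK\to I+K$ as $n\to\infty$. The convergence is uniform in $\omega$ and $\lambda$, since $K(\omega)$ runs through a compact set of compact operators. So for all large $n$, the circle $|\lambda|=2|\delta_n(\omega)|$ is free of spectrum for every $\omega\in[\omega_0,\omega_1]$.

The eigenvalues outside this circle are then the roots of a monic polynomial of constant degree, whose coefficients are real-analytic in $\omega$. Its discriminant is nonzero at $\omega_0$, so it has finitely many zeros in $[\omega_0,\omega_1]$. Every eigenvalue lies outside one of these circles. It remains to take the union of the exceptional sets over $n$, over integer $\omega_1$, and over $\nu$.
\end{proof}

\begin{remark}
For rectangular mirrors the transit operator is the tensor product of two strip operators. Products of root functions are root functions, and the tensor product of two Riesz bases is a Riesz basis. So a Riesz basis of root functions exists in this case too.
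\end{remark}

\begin{remark}
For $d=1$, Theorems \ref{t compl} and \ref{t riesz} remain true when $w_j$ is any function of $x$ in $C^4[-1,1]$ without zeros, not necessarily even. This includes tilted mirrors. To see it, work in the single space $L^2(-1,1)$ with the normalized Legendre polynomials $p_N$, and put $m_N=N+1$ and $\eta=1$. Let $J$ be multiplication by $x$, and expand $\phi(\cos\theta)$ in cosines. Then $a_N=(N+1)/\sqrt{(2N+1)(2N+3)}$ and $b_N=0$ satisfy \eqref{slow}. Proposition \ref{p prolate} with $\nu=\pm1/2$ and \eqref{mu1} give $F_c=WDW^{-1}$, with $W$ unitary, $W-I\in\HS$, and $D$ steep. Sections \ref{s cauchy} and \ref{s compl} use nothing else.
\end{remark}

\section{Further discussion}

Theorem \ref{t riesz} justifies mode expansions for hard-edged resonators. The expansion of any square-integrable field converges unconditionally, and the energy of the field is comparable to the sum of the squared moduli of its coefficients. In practice the constants may be very poor. The quantity $\|\Pi_N\|^2$ is known in optics as the Petermann excess-noise factor \cite{Berry}. By Corollary \ref{c strip} it tends to $I_0(\omega g)^2$, which behaves like $e^{2\omega|g|}/(2\pi\omega|g|)$ for large $\omega|g|$.

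The Cauchy problem \eqref{cauchy} also suggests, at a heuristic level, why Gaussian apertures behave differently. For them the Jacobi polynomials are replaced by Laguerre polynomials, whose recurrence coefficients are unbounded. The analogue of \eqref{FB} is then a dilation by a complex factor, which is ill-posed. This agrees with the failure of the basis property for complex Hermite functions \cite{KSS,Davies}, and it is the situation met in \cite{CKP}.

Several questions remain open. Our asymptotics hold for fixed $\omega$ and $N\to\infty$, and say nothing about Vainshtein's formulas for the leading eigenvalues as $\omega\to\infty$. We do not know whether the exceptional set in Theorem \ref{t generic} is empty for plane mirrors. We also do not know whether completeness holds for planar apertures of arbitrary shape, where the variables do not separate.

\appendix
\section{Proof of Proposition \ref{p prolate}(ii).}\label{a A}

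Results of this kind for fixed $\nu$ are classical \cite{Slepian,Widom}. We need uniformity in $\nu$, and obtain it by differentiating in the bandwidth, as in \cite{Fuchs,Slepian}. Put $m=m_n$ and let $0<q\le m/2$. All constants in this appendix are absolute.

\textit{Step 1: the limit $q\to0$.} We have $(p_n,s^k)=0$ for $k<n$ and $(p_n,s^n)=1/\kappa_n$. Hence
\[
Sp_n=\frac{(-q)^n}{n!\,\Gamma(n+\nu+1)\,\kappa_n}\,s^n+O(q^{n+1})
\]
for fixed $n$ and $\nu$. Since $\sigma_n(\psi_n,p_n)=(\psi_n,Sp_n)$ and $\psi_n\to p_n$, we get $\sigma_n/\sigma_n^0\to1$ as $q\to0$. As $\sigma_n$ never vanishes, this ratio is positive.

\textit{Step 2: the derivative in $q$.} The kernel of $S$ depends only on $qst$. So $q(\partial_qS)\psi_n=s\,\partial_s(S\psi_n)=\sigma_ns\psi_n'$, and
\[
q\,\partial_q\sigma_n=\sigma_n(s\psi_n',\psi_n)=\tfrac12\sigma_n\big(\psi_n(1)^2-\nu-1\big).
\]
Since $p_n(1)^2=2n+\nu+1$, this can be written as
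\begin{equation}\label{HF}
q\,\partial_q\log(\sigma_n/\sigma_n^0)=\tfrac12\big(\psi_n(1)^2-p_n(1)^2\big).
\end{equation}

\textit{Step 3: the boundary value.} The function $\psi_n$ is entire, so its Jacobi series converges at $s=1$. By \eqref{alpha},
\[
\psi_n(1)-p_n(1)=(\alpha_n-1)p_n(1)+q\sum_{k\ne n}\frac{(sp_n,p_k)\,p_k(1)}{\chi_n-\chi_k^0}
+q\sum_{k\ne n}\frac{(s(\psi_n-p_n),p_k)\,p_k(1)}{\chi_n-\chi_k^0}.
\]
Put $h=p_n(1)^2\in[m,2m]$. The first term is $O(q^2m^{-3/2})$, since $0\le1-\alpha_n\le4q^2/m^2$.

For the third term, $p_k(1)^2\le2(k+m)$ and \eqref{gap} give
\[
\sum_{k\ne n}\frac{p_k(1)^2}{(\chi_n-\chi_k^0)^2}\le\sum_{k\ne n}\frac{8}{(k-n)^2(k+m)}\le\frac Cm .
\]
By the Cauchy--Schwarz inequality and Proposition \ref{p prolate}(i), the third term is $O(q^2m^{-3/2})$.

The second term equals
\[
\frac q2\left(\frac{a_{n-1}\sqrt{h-2}}{\chi_n-\chi_{n-1}^0}+\frac{a_n\sqrt{h+2}}{\chi_n-\chi_{n+1}^0}\right),
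\]
where the first fraction is omitted for $n=0$. The denominators are at least $m/2$ in modulus, and they differ from $h$ and $-h$, respectively, by at most $1+q$. So the fractions are $a_{n-1}h^{-1/2}$ and $-a_nh^{-1/2}$, up to errors $O((1+q)m^{-3/2})$. By \eqref{slow}, the second term is $O(q(1+q)m^{-3/2})$.

Altogether $|\psi_n(1)-p_n(1)|\le Cq(1+q)m^{-3/2}$. This is at most $Cm^{1/2}$, because $q\le m/2$ and $m\ge1/2$. Hence
\[
|\psi_n(1)^2-p_n(1)^2|\le Cq(1+q)/m .
\]
Integrating \eqref{HF} from $0$ to $q$ and using Step 1, we obtain (ii). \qed

\end{document}
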